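\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stationary profiles of the ABC model]
{Exact multiplicity of stationary profiles for the ABC model on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact number of stationary solutions of the hydrodynamic equations of the ABC model on a ring, for all positive densities and all temperatures. The solutions of least period one appear either at the instability threshold of the constant state or at a single fold, and an explicit cubic inequality decides between the two cases. Away from the fold, all nonconstant stationary solutions except one are shown to be unstable, and the remaining one is shown to be spectrally stable when two densities are equal. This settles the counting part of a problem raised by Clincy, Derrida and Evans, and its stability part for two equal densities.
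\end{abstract}
\maketitle

\section{Introduction}

The hydrodynamic equations of the ABC model
\begin{equation}\label{ABC}
\partial_t\rho_\alpha=\partial_x^2\rho_\alpha+\beta\,\partial_x\big[\rho_\alpha(\rho_{\alpha+1}-\rho_{\alpha+2})\big],
\qquad x\in\mathbb R/\mathbb Z,\quad \alpha\in\mathbb Z/3\mathbb Z,
\end{equation}
were written down by Clincy, Derrida and Evans \cite{CDE}. Here $\rho_1+\rho_2+\rho_3=1$, and $\beta>0$ is an inverse temperature. The densities $r_\alpha=\int_0^1\rho_\alpha\,dx$ are conserved, and we assume that they are positive. The equations describe the weakly asymmetric limit of the three-species exclusion process of Evans, Kafri, Koduvely and Mukamel \cite{EKKM}, a standard example of phase separation in one dimension. A nonconstant stationary solution will be called a \textit{profile}. Profiles are always counted up to translation.

For equal densities the process is reversible, and the profiles are critical points of a free energy. They were classified by Ayyer, Carlen, Lebowitz, Mohanty, Mukamel and Speer \cite{Ayyer}.

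For unequal densities the process is out of equilibrium. Put
\[
\Delta=1-2\sum_\alpha r_\alpha^2,\qquad
\Lambda=\sum_\alpha r_\alpha^2-2\sum_\alpha r_\alpha^3=\Delta-6r_1r_2r_3,
\]
and let $\beta_c=2\pi/\sqrt\Delta$ if $\Delta>0$ and $\beta_c=\infty$ otherwise. It was found in \cite{CDE} that the constant state loses stability at $\beta_c$. An expansion near $\beta_c$ led to the prediction that the transition is of first order when $\Lambda<0$. It was also pointed out in \cite[Section V]{CDE} that other static or moving solutions might exist, and the problem of finding all of them and their stability was left open.

Cohen and Mukamel \cite{CM} expressed the profiles through elliptic functions and used these formulas, together with simulations, to study the first order transition. Related results are due to Fayolle and Furtlehner \cite{FF}, and fluctuations around a profile were studied in \cite{BB,BD}. The parameters in the elliptic formulas satisfy transcendental equations. To our knowledge, the number of their solutions has not been determined rigorously. For the cubic Cahn--Hilliard equation, a count of this kind was obtained by Grinfeld and Novick-Cohen \cite{GN}.

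Our first theorem gives the count for all values of the parameters.

\begin{theorem}\label{th1}
Fix positive densities with $r_1+r_2+r_3=1$, and let $n(\beta)$ be the number of profiles of least period $1$. There is a number $\beta_*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] If $\Lambda\ge0$, then $\beta_*=\beta_c$, $n(\beta)=0$ for $\beta\le\beta_c$, and $n(\beta)=1$ for $\beta>\beta_c$.
\item[(ii)] If $\Lambda<0$, then $\beta_*<\beta_c$ and
\[
n(\beta)=\begin{cases}0,&\beta<\beta_*,\\ 1,&\beta=\beta_*\ \text{ or }\ \beta\ge\beta_c,\\ 2,&\beta_*<\beta<\beta_c.\end{cases}
\]
\end{itemize}
The number of profiles of least period $1/k$ is $n(\beta/k)$. All profiles are positive, and there is no nonconstant travelling wave of nonzero speed.
\end{theorem}

Each profile of least period $1$ is an elliptic function with a period lattice $\mathbb Z+i\ell\mathbb Z$. For $\beta>\beta_*$, we call the one with the smallest $\ell$ the \textit{principal profile}. Stability is meant in the spectral sense of Definition \ref{de1} below.

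\begin{theorem}\label{th2}
Let $\beta>\beta_*$.
\begin{itemize}
\item[(i)] Every profile other than the principal one is unstable.
\item[(ii)] If two of the densities are equal, the principal profile is stable.
\end{itemize}
\end{theorem}

Part (ii) covers both types of transition, since for $r_1=r_2$ we have $\Lambda<0$ exactly when $r_1<(3-\sqrt3)/6$. We do not decide the stability of the principal profile for three distinct densities. We also make no claim about which profile the particle system selects.

In Section 2 we pass to a planar Hamiltonian system and reduce the existence of a profile to one scalar equation. Section 3 derives the count from two inequalities and computes the Evans function. In Section 4 we verify the inequalities and prove both theorems.

\section{Existence criterion and transformation of the ABC equations}

Let $R_\alpha=\beta\rho_\alpha$ and $u=(R_1,R_2)$, so that $R_3=\beta-R_1-R_2$. Then \eqref{ABC} reads
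\[
u_t=(u_x-X(u))_x,\qquad X(u)=\big(R_1(R_3-R_2),\,R_2(R_1-R_3)\big).
\]
A wave of speed $\nu$ solves $u'=X(u)-\nu u+j$ with a constant vector $j$. This field has divergence $-2\nu$, so by Bendixson's criterion a closed orbit requires $\nu=0$. We are left with
\begin{equation}\label{ode}
R_\alpha'=R_\alpha(R_{\alpha+2}-R_{\alpha+1})+j_\alpha,\qquad j_1+j_2+j_3=0.
\end{equation}
This is the planar Hamiltonian system $R_1'=H_{R_2}$, $R_2'=-H_{R_1}$, where
\[
H=R_1R_2R_3+j_1(R_2-\beta/3)-j_2(R_1-\beta/3).
\]
The function $H$ is invariant under simultaneous cyclic permutation of the $R_\alpha$ and the $j_\alpha$.

At a zero of $R_\alpha$ we have $R_\alpha'=j_\alpha$. For a periodic solution a zero is therefore impossible if $j_\alpha\ne0$, and it forces $R_\alpha\equiv0$ if $j_\alpha=0$. Hence profiles are positive. Also, $\rho$ is a profile of least period $1/k$ for $\beta$ if and only if $\rho(\cdot/k)$ is a profile of least period $1$ for $\beta/k$. This proves the last two sentences of Theorem \ref{th1}.

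\begin{definition}\label{de1}
For a profile $u$, let $A(x)=DX(u(x))$, and let $Lv=(v'-Av)'$ act on $1$-periodic functions of mean zero. The profile is unstable if $L$ has an eigenvalue with positive real part. It is stable if the eigenvalue $0$, which comes from translations, is algebraically simple and all other eigenvalues have negative real part.
\end{definition}

For a closed orbit $\Gamma\subset\{H=-h\}$, let $T$ be its period and $\Theta$ the enclosed area, and put $M=\int_0^Tu\,dx$. For fixed $\beta$ these are locally smooth functions of $(h,j_1,j_2)$. The monotonicity in the next lemma is a case of the theorem of Coppel and Gavrilov \cite{CG}. We include a proof, using polar coordinates as in \cite{GGMM}.

\begin{lemma}\label{le1}
Let $\Gamma$ be a closed orbit on which all $R_\alpha$ are positive. Then the projective cubic $H=-h$ is smooth, $\Gamma$ is traversed counterclockwise, and $T_h>0$.
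\end{lemma}

\begin{proof}
The cubic has three distinct real points at infinity, and $\Gamma$ is a bounded component of its real locus. A reducible cubic of this kind consists of a line and a hyperbola, or of three real lines. The real locus of an irreducible singular cubic is connected, apart from a possible isolated point. Hence the cubic is smooth.

Its second real component contains the points at infinity, so $H+h\ne0$ inside $\Gamma$. The second derivative of $H$ in the direction $(1,-1)$ is $-2R_3<0$. Thus $H+h>0$ inside $\Gamma$, which gives the orientation and the relation $T=\Theta_h$.

Take polar coordinates $(\varrho,\varphi)$ at a maximum point of $H$ inside $\Gamma$. Then
\[
H+h=\varepsilon-a_2(\varphi)\varrho^2+a_3(\varphi)\varrho^3,
\]
where $\varepsilon>0$, $a_2\ge0$, $a_2(\varphi+\pi)=a_2(\varphi)$ and $a_3(\varphi+\pi)=-a_3(\varphi)$. A line meets $\Gamma$ an even number of times and the cubic at most three times, counting multiplicity. So each line through the pole meets $\Gamma$ in two simple points, one on each side. It follows that $a_2>0$ and $27a_3^2\varepsilon<4a_2^3$. In this range Lagrange inversion gives, on $\Gamma$,
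\[
\varrho^2=\sum_{k\ge0}C_k\,a_3^k\,a_2^{-1-3k/2}\varepsilon^{1+k/2},\qquad C_k>0.
\]
The odd terms cancel in $\Theta=\frac12\int_0^{2\pi}\varrho^2d\varphi$. Since $a_3\not\equiv0$, we obtain $T_h=\Theta_{\varepsilon\varepsilon}>0$.
\end{proof}

We recall some classical facts on elliptic functions (see \cite[Chapters 20, 21]{WW}). For $s<0$ put $\ell=-2\pi s$ and $Q=e^{4\pi^2s}$. Let $\wp,\zeta,g_2,g_3$ belong to the lattice $\mathbb Z+i\ell\mathbb Z$, and set
\[
c=2\zeta(\tfrac12),\qquad Z(\theta,s)=\zeta(\theta)-c\theta,\qquad p=-Z_\theta=\wp+c,\qquad m=\tfrac12p_\theta .
\]
The function $Z$ is odd and $1$-periodic, with $Z(\theta+i\ell)=Z(\theta)-2\pi i$ and $Z=\theta^{-1}+O(\theta)$ at $0$. It has the expansion
\begin{equation}\label{series}
Z=\pi\cot\pi\theta+4\pi\sum_{n\ge1}\frac{Q^n\sin2\pi\theta}{1-2Q^n\cos2\pi\theta+Q^{2n}}.
\end{equation}
Moreover $Z=\vartheta_\theta/\vartheta$, where $\vartheta=\sum_{n\ge0}(-1)^ne^{(2n+1)^2\pi^2s/2}\sin(2n+1)\pi\theta$. The equation $2\vartheta_s=-\vartheta_{\theta\theta}$ and Jacobi's imaginary transformation give
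\begin{equation}\label{heat}
Z_s=m+pZ,\qquad \lim_{s\to0^-}|s|Z(\theta,s)=\tfrac12-\theta\quad(0<\theta<1).
\end{equation}

On the line $\operatorname{Im}\theta=\ell/2$ the function $p$ is real, has mean zero, and is smaller than on the real axis. Hence $p>0$ on $(0,1)$, and $Z(\cdot,s):(0,1)\to\mathbb R$ has a decreasing inverse $\theta(z,s)$. It satisfies $\theta(-z,s)=1-\theta(z,s)$ and
\begin{equation}\label{dtheta}
\theta_z=-\frac1p,\qquad \theta_s=\frac{Z_s}{p}=z+\frac mp .
\end{equation}
By \eqref{series}, $Z_s>0$ for $0<\theta<\frac12$, so $\theta_s$ has the sign of $z$. Again by \eqref{series}, $\theta$ extends analytically in $Q$ to $Q=0$, that is, to $s=-\infty$.

We now replace the parameters by
\[
z_\alpha=\beta\big(\tfrac12-r_\alpha\big),\qquad\text{so that}\qquad \beta=2\sum_\alpha z_\alpha,\quad \beta r_\alpha=z_{\alpha+1}+z_{\alpha+2}.
\]
We call $\mathbf z=(z_1,z_2,z_3)$ \textit{admissible} if all $z_\alpha+z_{\alpha+1}$ are positive, and we define
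\[
S(\mathbf z,s)=\theta(z_1,s)+\theta(z_2,s)+\theta(z_3,s).
\]
Admissibility means that any two of these three terms have sum less than $1$. In particular it implies $S<\frac32$, and it holds automatically when $S=1$.

In the variables $f_\alpha=\beta/2-R_\alpha$ we have $R_\alpha=f_{\alpha+1}+f_{\alpha+2}$, and \eqref{ode} becomes
\begin{equation}\label{chain}
f_\alpha'+f_{\alpha+1}^2-f_{\alpha+2}^2=-j_\alpha .
\end{equation}
This is the three-periodic dressing chain of Veselov and Shabat \cite{VS}. Its solvability by elliptic functions is known \cite{CM,VS}. We need it in the following form.

\begin{lemma}\label{le2}
The profiles of least period $1$ are in one-to-one correspondence with the roots $s<0$ of
\begin{equation}\label{crit}
S(\mathbf z,s)=1.
\end{equation}
The profile corresponding to $s$ has period lattice $\mathbb Z+i\ell\mathbb Z$ and is given by
\begin{equation}\label{prof}
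f_\alpha(x)=z_\alpha+Z(x-b_{\alpha+2})-Z(x-b_{\alpha+1}),
\end{equation}
where $\operatorname{Im}b_\alpha=\ell/2$ and $b_{\alpha+2}-b_{\alpha+1}\equiv\theta(z_\alpha,s)\pmod 1$.
\end{lemma}

\begin{proof}
Take a profile of least period $1$. Its cubic is smooth by Lemma \ref{le1}, and $dx=dR_1/H_{R_2}$ is the holomorphic differential. Hence the solution extends to complex $x$ and uniformizes the cubic. The real locus has two components, so the lattice is rectangular, say $\mathbb Z+i\ell\mathbb Z$, and the points at infinity lie on $\operatorname{Im}x=\ell/2$.

Let $b_\alpha$ be the point at infinity at which $f_\alpha$ is finite. There $f_{\alpha+1}$ and $f_{\alpha+2}$ have simple poles with opposite residues, and by \eqref{chain} these residues are $1$ and $-1$ respectively. This gives \eqref{prof}, the additive constant being the mean value $z_\alpha$.

Define $\theta_\alpha\in(0,1)$ by $\theta_\alpha\equiv b_{\alpha+2}-b_{\alpha+1}$. By \eqref{chain}, $R_\alpha(f_{\alpha+1}-f_{\alpha+2})$ is regular at $b_\alpha$, so $R_\alpha(b_\alpha)=0$. By \eqref{prof} this says that
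\[
z_{\alpha+1}+z_{\alpha+2}=Z(\theta_{\alpha+1})+Z(\theta_{\alpha+2}).
\]
Hence $z_\alpha=Z(\theta_\alpha)$ for all $\alpha$. The sum $S=\sum\theta_\alpha$ is a positive integer less than $\frac32$, so it equals $1$.

Conversely, if \eqref{crit} holds, the $b_\alpha$ can be chosen as stated. The functions \eqref{prof} are then elliptic and real on $\mathbb R$, and they have means $z_\alpha$ and sum $\beta/2$. Near $b_\alpha$,
\[
f_{\alpha+1}=\frac1{x-b_\alpha}+O(x-b_\alpha),\qquad f_{\alpha+2}=-\frac1{x-b_\alpha}+O(x-b_\alpha).
\]
So the left sides of \eqref{chain} have no poles and are constant. The poles of $f_\alpha$ with residue $1$ form one coset of the lattice. Thus the least period is $1$, and different roots give different profiles.
\end{proof}

\section{Preparations for the analysis of the criterion}

We write $p_\alpha$ and $m_\alpha$ for the values of $p$ and $m$ at $\theta_\alpha=\theta(z_\alpha,s)$. Equation \eqref{crit} can be solved for $z_3$. For $z_1+z_2>0$ and $s<0$, put
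\[
y(s)=y(z_1,z_2,s)=Z\big(1-\theta(z_1,s)-\theta(z_2,s),\,s\big).
\]
Then $S(z_1,z_2,y(s),s)=1$, and $S(\mathbf z,s)-1$ has the sign of $y(s)-z_3$. Differentiation gives, at $z_3=y(s)$,
\begin{equation}\label{dy}
y_s=p_3S_s,\qquad\text{and}\qquad y_{ss}=p_3S_{ss}\quad\text{whenever } y_s=0 .
\end{equation}

\begin{lemma}\label{le3}
Suppose that the following inequalities hold at every point where $S=1$ and $S_s=0$:
\begin{itemize}
\item[{\rm(H1)}] $S_{ss}>0$,
\item[{\rm(H2)}] $z_1/p_1+z_2/p_2+z_3/p_3>0$.
\end{itemize}
Then Theorem \ref{th1} holds. Moreover, for $\beta>\beta_*$ we have $S_s>0$ at the principal profile, and $S_s<0$ at the second profile of least period $1$ when there is one.
\end{lemma}

\begin{proof}
We first fix $\beta$. By \eqref{heat}, $\theta(z,s)\to\frac12$ as $s\to0$, locally uniformly in $z$. Hence $S\to\frac32$ for every $z_3$, and so $y(s)\to+\infty$. By (H1) and \eqref{dy}, every critical point of $y$ is a nondegenerate minimum. Consequently there is $s_0\in[-\infty,0)$ such that
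\begin{equation}\label{shape}
y_s<0\ \text{ for } s<s_0,\qquad y_s>0\ \text{ for } s>s_0 .
\end{equation}
At $Q=0$ we have $Z=\pi\cot\pi\theta$, and the addition formula for the cotangent gives
\[
y(-\infty)-z_3=\frac{\pi^2-z_1z_2-z_2z_3-z_3z_1}{z_1+z_2}=\frac{\pi^2-\beta^2\Delta/4}{z_1+z_2}.
\]

Now fix the densities and regard $S$ as a function of $\beta>0$ and $Q\in[0,1)$. Let $\underline S(\beta)=\min_QS(\beta,Q)$. The minimum exists and is continuous in $\beta$, because $S<\frac32$ and $S\to\frac32$ locally uniformly as $Q\to1$. By \eqref{shape} and Lemma \ref{le2}:
\begin{itemize}
\item if $\beta>\beta_c$, then $\underline S<1$ and $n(\beta)=1$;
\item if $\beta=\beta_c$, then either $\underline S=1$ and $n(\beta)=0$, or $\underline S<1$ and $n(\beta)=1$;
\item if $\beta<\beta_c$, then $n(\beta)=0,1,2$ according as $\underline S>1$, $\underline S=1$, $\underline S<1$.
\end{itemize}
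When $\underline S<1$, we have $S_s>0$ at the largest root and $S_s<0$ at the other one, if it exists.

Next we show that $\underline S=1$ has exactly one root. Since $\theta_s$ has the sign of $z$, we have $|\theta(z,s)-\frac12|\le\pi^{-1}\arctan(|z|/\pi)$. So $\underline S>1$ for small $\beta$. On the other hand, choose $\kappa>1$ with $\kappa|\frac12-r_\alpha|<\frac12$ for all $\alpha$, and let $\beta=\kappa/|s|$. By \eqref{heat}, $S\to(3-\kappa)/2<1$ as $s\to0$. Hence a root $\beta_*$ exists.

We claim that $\beta S_\beta=-\sum z_\alpha/p_\alpha$ is negative at each minimum point of $S(\beta_*,\cdot)$. For $Q>0$ this is (H2). If $Q=0$ is a minimum point, then $\beta_*=\beta_c$ and
\begin{equation}\label{p0}
p_\alpha=\pi^2+z_\alpha^2=(z_\alpha+z_{\alpha+1})(z_\alpha+z_{\alpha+2})=\beta_c^2\,r_{\alpha+1}r_{\alpha+2}.
\end{equation}
In that case $\sum z_\alpha/p_\alpha=\Delta/(2\beta_cr_1r_2r_3)>0$, which proves the claim. By compactness of the set of minimum points, $\underline S>1$ just to the left of $\beta_*$ and $\underline S<1$ just to the right. This holds at every root, so the root is unique.

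It remains to decide when $\beta_*=\beta_c$. If $\Delta\le0$, then $\Lambda<0$ and $\beta_*<\beta_c=\infty$. Let $\Delta>0$. At $Q=0$, \eqref{series} gives $\theta_Q=4\pi\sin(2\pi\theta)/p=8\pi^2z/p^2$. By \eqref{p0},
\[
S_Q(\beta_c,0)=\frac{4\pi^2\Lambda}{\beta_c^3(r_1r_2r_3)^2}.
\]
If $\Lambda<0$, then $\underline S(\beta_c)<1$ and $\beta_*<\beta_c$. If $\Lambda>0$, then $s_0=-\infty$ in \eqref{shape}, so $S(\beta_c,\cdot)\ge1$ and $\beta_*=\beta_c$.

Finally let $\Lambda=0$. At a critical point of $\Lambda$ on the simplex, the numbers $r_\alpha-3r_\alpha^2$ coincide. This forces $r_1=r_2=r_3=\frac13$, where $\Lambda=\frac19$. Hence densities with $\Lambda=0$ are limits of densities with $\Lambda>0$. By continuity $S(\beta_c,\cdot)\ge1$, and again $\beta_*=\beta_c$.
\end{proof}

For the stability problem we write $Lv=\lambda v$ as
\begin{equation}\label{eig}
v'=Av+w,\qquad w'=\lambda v .
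\end{equation}
When $\lambda\ne0$, the component $v$ of a periodic solution has mean zero automatically. Let $\Phi(\lambda)$ be the monodromy matrix of \eqref{eig} over the least period $T$, and put
\[
D(\lambda)=\det(\Phi(\lambda)-I),\qquad J=\frac{\partial(T,M_1,M_2)}{\partial(h,j_1,j_2)} .
\]
The use of the Evans function $D$ for periodic waves of viscous conservation laws, and its link with the Jacobian $J$ and with the period function, go back to Oh and Zumbrun \cite{OZ}. We derive the formulas that we need. We write $v\wedge w=v_1w_2-v_2w_1$.

\begin{lemma}\label{le4}
For every profile the following hold.
\begin{itemize}
\item[(a)] $D(\lambda)=2\Theta J\lambda^3+O(\lambda^4)$ and $\operatorname{tr}\Phi(\lambda)=4-2\Theta T_h\lambda+O(\lambda^2)$.
\item[(b)] The zeros of $D$ with $\operatorname{Re}\lambda\ge0$ satisfy $|\lambda|\le2\|A\|_\infty^2$, and $D(\lambda)>0$ for large real $\lambda$.
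\item[(c)] If $T=1$, then $J$ has the sign of $S_s$. If also $J\ne0$, then $0$ is an algebraically simple eigenvalue of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Embed the profile in a smooth family $u(x;h,j)$ of periodic solutions of \eqref{ode}. For $\lambda=0$, system \eqref{eig} has the basis of solutions
\begin{equation}\label{basis}
(u',0),\quad (u_h,0),\quad \big(u_{j_1},(1,0)\big),\quad \big(u_{j_2},(0,1)\big).
\end{equation}
We have $u'\wedge u_h=\nabla H\cdot u_h=-1$ and $\int_0^Tu\wedge u'\,dx=2\Theta$. For $\eta\in\{h,j_1,j_2\}$,
\begin{equation}\label{jump}
u_\eta(T)-u_\eta(0)=-T_\eta u'(0),\qquad \int_{x-T}^{x}u_\eta=M_\eta-T_\eta u(x).
\end{equation}

Solve \eqref{eig} with the initial values of \eqref{basis}. For the first solution, $w=\lambda(u-u(0))+O(\lambda^2)$. Since $\operatorname{tr}A=0$, we have $(u'\wedge v)'=u'\wedge w$, and so
\[
u'(0)\wedge(v(T)-v(0))=-2\Theta\lambda+O(\lambda^2).
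\]
Express the increments of $v$ over one period in the basis $u'(0),u_h(0)$. With $\nabla$ denoting the row gradient in $(h,j_1,j_2)$, we get
\[
D(\lambda)=\det\begin{pmatrix}
O(\lambda)&-\nabla T+O(\lambda)\\
2\Theta\lambda+O(\lambda^2)&O(\lambda)\\
O(\lambda^2)&\lambda\big(\nabla M-u(0)\nabla T\big)+O(\lambda^2)
\end{pmatrix}=2\Theta J\lambda^3+O(\lambda^4).
\]

By \eqref{jump}, $\operatorname{tr}\Phi(0)=4$. The propagator $\Psi(x,\xi)$ of $v'=Av$ has trace $u_h(x)\wedge u'(\xi)-u'(x)\wedge u_h(\xi)$. Variation of constants and \eqref{jump} give
\[
\operatorname{tr}\Phi'(0)=\int_0^T\!\!\int_{x-T}^x\operatorname{tr}\Psi(x,\xi)\,d\xi\,dx
=-\int_0^Tu'\wedge(M_h-T_hu)\,dx=-2\Theta T_h .
\]

(b) An eigenfunction satisfies $\lambda\|v\|^2=-\|v'\|^2+\langle Av,v'\rangle$. If $\operatorname{Re}\lambda\ge0$, then $\|v'\|\le\|A\|_\infty\|v\|$, and the bound follows. The same bound holds with $A$ replaced by $\tau A$, $0\le\tau\le1$. So for large real $\lambda$, $D(\lambda)$ has the same sign as for $A=0$, when it equals $(2\cosh(T\sqrt\lambda)-2)^2$.

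(c) Fix $\beta$. After rescaling $x$, Lemma \ref{le2} assigns a closed orbit of \eqref{ode} to each point $(z_1,z_2,s)$ of the connected set $\{z_1+z_2>0,\ s<0\}$. For this orbit,
\[
T=\frac2\beta(z_1+z_2+y),\qquad M_1=z_2+y,\qquad M_2=z_1+y .
\]
The map $(z_1,z_2,s)\mapsto(h,j)$ has a smooth local left inverse, because $T$, $M$ and the periods of the smooth cubic depend smoothly on $(h,j)$. So its Jacobian never vanishes. By the chain rule $J=\omega y_s$, with a factor $\omega\neq0$ of constant sign.

To find this sign, take equal densities. Then $\theta_\alpha=\frac13$, so $y_s>0$. The $R_\alpha$ are permuted cyclically by a translation, so $j=0$. By the cyclic symmetry, at $j=0$ we have $\partial T/\partial j=0$, and the real $2\times2$ matrix $\partial M/\partial j$ commutes with a linear map of order three. Such a matrix has nonnegative determinant. Hence $J=T_h\det(\partial M/\partial j)\ge0$, and $\omega>0$. The first assertion now follows from \eqref{dy}.

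If $Lv=0$, then $(v,v'-Av)$ is a combination of the solutions \eqref{basis}. Since $v$ is periodic with mean zero and $J\ne0$, \eqref{jump} shows that $v$ is a multiple of $u'$. If $Lv=u'$, then $(u'\wedge v)'=u'\wedge(u+C)$ for a constant vector $C$. Integrating over a period gives $\Theta=0$, which is false.
\end{proof}

\section{The proofs of the main results}

Put $V=g_2/12-c^2$ and $U=-c^3+(g_2c-g_3)/4$. The differential equation of $\wp$ becomes
\begin{equation}\label{wp}
m^2=p^3-3cp^2-3Vp+U,\qquad m_\theta=3p^2-6cp-3V .
\end{equation}
In terms of the Eisenstein series in $Q$, we have $c=\frac{\pi^2}3E_2$, $g_2=\frac{4\pi^4}3E_4$ and $g_3=\frac{8\pi^6}{27}E_6$. Here $E_2=1-24\sum\sigma(n)Q^n$, and $\sigma(n)$ is the sum of the divisors of $n$. Ramanujan's equations \cite{Ram} state that
\[
Q\frac{dE_2}{dQ}=\frac{E_2^2-E_4}{12},\qquad Q\frac{dE_4}{dQ}=\frac{E_2E_4-E_6}{3},\qquad Q\frac{dE_6}{dQ}=\frac{E_2E_6-E_4^2}{2}.
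\]
In our variables they read
\begin{equation}\label{ram}
c_s=-V,\qquad V_s=2U,\qquad U_s=12cU+9V^2 .
\end{equation}
In particular $V=32\pi^4\sum n\sigma(n)e^{4\pi^2ns}$. So $V$ and $U$ are positive, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
VV_{ss}-V_s^2>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
We establish the two hypotheses of Lemma \ref{le3}.

$\bullet$ We begin with (H1).

At fixed $\theta$, \eqref{heat} gives $p_s=p^2-m_\theta-2mZ$. Regard $p$ as a function of $(z,s)$. By \eqref{dtheta} and \eqref{wp},
\[
\frac{\partial p}{\partial s}\Big|_{z}=p^2-m_\theta+\frac{2m^2}p=\frac{2U}p-3V,\qquad p_z=-\frac{2m}p .
\]
Since $\theta_s=z-\frac12p_z$, it follows that
\begin{equation}\label{tss}
\theta_{ss}=-\frac12\frac{\partial}{\partial z}\Big(\frac{2U}p-3V\Big)=-\frac{2Um}{p^3}.
\end{equation}

Let $S=1$. By the addition theorem, the three points $(p_\alpha,m_\alpha)$ are the intersections, counted with multiplicity, of the cubic \eqref{wp} with a line $m=B-ap$. The addition formula for $\zeta$ reads
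\[
Z(\theta_1+\theta_2)-Z(\theta_1)-Z(\theta_2)=\frac{m_1-m_2}{p_1-p_2},
\]
understood as a limit if $\theta_1=\theta_2$. Hence $a=z_1+z_2+z_3>0$. Substituting the line into \eqref{wp}, we obtain
\[
\prod_\alpha(p-p_\alpha)=p^3-(3c+a^2)p^2+(2aB-3V)p-(B^2-U).
\]
Let $P=p_1p_2p_3=B^2-U>0$. The elementary symmetric functions of the numbers $1/p_\alpha$ are
\[
e_1=\frac{2aB-3V}P,\qquad e_2=\frac{3c+a^2}P,\qquad e_3=\frac1P .
\]
By \eqref{dtheta},
\[
S_s=Be_1-2a=\frac{2aU-3VB}P .
\]

Suppose that $S_s=0$. Then $B=2aU/(3V)$ and $e_1=2a/B=3V/U$. By \eqref{tss} and Newton's identities,
\[
S_{ss}=-UB\Big(2\sum_\alpha p_\alpha^{-3}-e_1\sum_\alpha p_\alpha^{-2}\Big)=-UB\,(e_1^3-4e_1e_2+6e_3).
\]
As $e_1^2B^2=4a^2$, the parameter $a$ cancels when the last factor is multiplied by $P$:
\begin{align*}
P(e_1^3-4e_1e_2+6e_3)&=e_1^3(B^2-U)-4e_1(3c+a^2)+6\\
&=6-12ce_1-Ue_1^3\\
&=-\frac3{U^2}\big(V(12cU+9V^2)-2U^2\big).
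\end{align*}
Now \eqref{ram} and \eqref{cs} give
\[
S_{ss}=\frac{a\,(VV_{ss}-V_s^2)}{VP}>0 .
\]

$\bullet$ We turn to (H2).

Consider $W(\theta)=Z_s/Z=p+m/Z$. This function is analytic on $(0,1)$, symmetric about $\frac12$ and positive on $(0,\frac12)$, and $W(0^+)=0$. We claim that it is strictly increasing on $(0,\frac12)$.

Let $\gamma=p(\frac12)$ be the minimum of $p$ on $(0,1)$. Since $\wp''(\frac12)>0$, we have $W(\frac12)=\gamma-m_\theta(\frac12)/\gamma<\gamma$. For $0<\tau<\gamma$, put
\[
F=\frac{Z\,(W-\tau)}{p-\tau}=Z+\frac m{p-\tau}.
\]
Then $F(0^+)=F(\frac12)=0$, and by \eqref{wp}
\[
F_\theta=\frac{-\tau p^2+(3V+6c\tau-\tau^2)p+3V\tau-2U}{(p-\tau)^2}.
\]
Since $p$ is strictly monotone on $(0,\frac12)$, $F_\theta$ has at most two zeros there. By Rolle's theorem $F$ has at most one. So on $(0,\frac12)$ the function $W$ takes each value in $(0,\gamma)$ at most once. It cannot reach $\gamma$, for it would then take the values just below $\gamma$ twice. Thus $W$ is injective, and the claim follows.

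Let $S=1$ and $S_s=0$. By \eqref{dtheta}, $\sum W(\theta_\alpha)z_\alpha/p_\alpha=0$. Since some $z_\alpha$ is positive, another one, say $z_3$, must be negative. Admissibility gives $z_1,z_2>|z_3|$, that is, $\theta_1,\theta_2<1-\theta_3<\frac12$. By the claim, $W(\theta_1)$ and $W(\theta_2)$ are smaller than $W(\theta_3)$. Hence
\[
0=\sum_\alpha W(\theta_\alpha)\frac{z_\alpha}{p_\alpha}<W(\theta_3)\sum_\alpha\frac{z_\alpha}{p_\alpha}.
\]
This is (H2), and the theorem follows from Lemma \ref{le3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
There are three kinds of profiles to consider.

$\bullet$ Suppose that the profile has least period $1$ and is not principal.

By Lemmas \ref{le3} and \ref{le4}, $J<0$. So $D(\lambda)$ is negative for small $\lambda>0$ and positive for large $\lambda$. Hence $L$ has a positive eigenvalue.

$\bullet$ Suppose that the least period is $1/k$ with $k\ge2$.

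Since $\operatorname{tr}A=0$, system \eqref{eig} preserves the skew form $\lambda\,v\wedge\tilde v-w\wedge\tilde w$. So $\Phi(\lambda)$ is symplectic for $\lambda\ne0$, and its characteristic polynomial is reciprocal for all $\lambda$. With $\mu=e^{2\pi i/k}$ and $\delta=2\cos(2\pi/k)<2$, this gives
\[
E(\lambda):=\mu^{-2}\det(\Phi(\lambda)-\mu I)=D(\lambda)+(2-\delta)\big(\operatorname{tr}\Phi(\lambda)-2-\delta\big).
\]
By Lemmas \ref{le1} and \ref{le4},
\[
E(0)=(2-\delta)^2>0,\qquad E'(0)=-2(2-\delta)\Theta T_h<0 .
\]
Gronwall's inequality for $(v,|\lambda|^{-1/2}w)$ shows that the entire function $E$ has order at most $\frac12$. By Hadamard's factorization theorem its zeros $\lambda_n$ satisfy $\sum1/\lambda_n=-E'(0)/E(0)>0$. So some $\lambda_n$ has positive real part. The corresponding solution of \eqref{eig} has multiplier $\mu$ over the period $1/k$, and is therefore $1$-periodic. This completes the proof of (i).

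$\bullet$ Suppose that the profile is principal and, without loss of generality, that $r_1=r_2$.

The reflection $(R_1,R_2,R_3)(x)\mapsto(R_2,R_1,R_3)(-x)$ preserves \eqref{ode}, with $j_3$ replaced by $-j_3$. It also preserves the densities and the period lattice. By Lemma \ref{le2} it maps the profile to a translate of itself, so $j_3=0$.

We first exclude nonreal eigenvalues with $\operatorname{Re}\lambda\ge0$. Let $(v,w)$ be a periodic solution of \eqref{eig} for such a $\lambda$. Put $w_3=-w_1-w_2$ and $d=w_1-w_2$. Integration by parts shows that
\[
N:=\int_0^1\bar w\wedge w'\,dx=\operatorname{Re}\int_0^1\bar w_3\,d'\,dx .
\]
Integrating $(\bar v\wedge v)'=\bar w\wedge v+\bar v\wedge w$ and using $v=w'/\lambda$, we get $N(1/\lambda-1/\bar\lambda)=0$. So $N=0$.

Next, $\lambda w=w''-Aw'$, and so $\lambda w_3=w_3''+(R_1-R_2)w_3'+R_3d'$. Because $R_3'=R_3(R_2-R_1)$, this is
\begin{equation}\label{w3}
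\lambda\,\frac{w_3}{R_3}=\Big(\frac{w_3'}{R_3}\Big)'+d' .
\end{equation}
Multiplying by $\bar w_3$, integrating and using $N=0$, we find
\[
\operatorname{Re}\lambda\int_0^1\frac{|w_3|^2}{R_3}\,dx=-\int_0^1\frac{|w_3'|^2}{R_3}\,dx .
\]
Thus $w_3$ is constant. Integrating \eqref{w3} gives $w_3=0$, and then $d'=0$. Hence $v=w'/\lambda=0$ and $w=0$.

We finish by continuation. By \eqref{shape} and Lemma \ref{le3}, the principal profiles with $r_1=r_2$ are parametrized by the open set
\[
\{(z_1,s):\ z_1>0,\ y_s(z_1,z_1,s)>0\}.
\]
Its section at each fixed $z_1$ is a nonempty interval, so the set is connected. The entire function $G(\lambda)=D(\lambda)/\lambda^3$ depends continuously on $(z_1,s)$. We have $G(0)=2\Theta J>0$, and by the preceding argument $G$ has no zeros on the imaginary axis. By Lemma \ref{le4}(b) and Rouch\'e's theorem, the number of zeros of $G$ with $\operatorname{Re}\lambda>0$ is constant on this set.

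To compute this number, take equal densities and let $s\to-\infty$. Then $\beta\to2\pi\sqrt3$, the profile \eqref{prof} tends uniformly to a constant, and $A$ tends to a constant matrix with eigenvalues $\pm2\pi i$. In the limit, the exponents of \eqref{eig} are $\pm\pi i\pm\sqrt{\lambda-\pi^2}$, so
\[
G(\lambda)\to\lambda^{-3}\big(2+2\cos\sqrt{\pi^2-\lambda}\big)^2
\]
locally uniformly. The only zero of the limit with $\operatorname{Re}\lambda\ge0$ is a simple zero at the origin. Hence, for very negative $s$, $G$ has at most one zero with $\operatorname{Re}\lambda>0$, counted with multiplicity. Such a zero would be real and simple. This is impossible, since $G$ is positive both at $0$ and for large real $\lambda$.

Thus all nonzero eigenvalues of $L$ have negative real part. The eigenvalue $0$ is algebraically simple by Lemma \ref{le4}(c), and (ii) is proved.
\end{proof}

\end{document}
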